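\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\1}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ova}{\overline{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of the dilation volume formula]
{A short proof of the dilation volume formula for sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiderlen and Rataj proved that, for a set $A\subset\R^n$ of finite
perimeter and a finite set $Q$, the volume gained in passing from $A$ to
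$A\oplus rQ$ is given to first order by the integral of a support function
against the surface area measure of $A$. We derive this from the
integration by parts formula that defines finite perimeter. The maximum of
finitely many difference quotients is compared with a convex combination of
them, and the error is bounded by terms that involve only two translates of
$A$ at a time. This gives the upper and the lower bound together, without
tangent planes, area formulas or semicontinuity theorems. The argument is
local and applies to functions of bounded variation. It also yields the
derivative at zero of the contact distribution function of a stationary
random set.
\end{abstract}

\keywords{bounded variation; contact distribution function; difference
quotient; dilation volume; sets of finite perimeter; surface area measure}
\subjclass[2020]{26B30, 28A75, 60D05}

\maketitle

\section{Introduction}

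Let $A\subset\R^n$ be a measurable set of finite perimeter. This means that
there are a finite Borel measure $\mu$ on $\R^n$ and a Borel map
$\nu:\R^n\to S^{n-1}$, the generalized outer normal, such that
\begin{equation}\label{eq:GG}
\int_A\nabla\phi\,dx=\int\phi\,\nu\,d\mu,\qquad \phi\in C_c^\infty(\R^n).
\end{equation}
The \emph{generalized surface area measure} of $A$ is the image of $\mu$
under $\nu$,
\begin{equation}\label{eq:SAM}
S^*_{n-1}(A;\cdot)=\mu\{x:\nu(x)\in\cdot\}.
\end{equation}
For a convex body with interior points it is the surface area measure of
convex geometry. In that case it governs the growth of the volume
$\lambda_n$ under the dilations $A\oplus rQ=\{a+ru:a\in A,\,u\in Q\}$ with a
convex body $Q$: the right derivative at $r=0$ is the integral of the
support function $h(Q,v)=\max_{u\in Q}u\cdot v$ against this measure.

Such first order formulas have been extended to much larger classes of sets.
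When $Q$ has two points, they amount to differentiating the covariogram
$y\mapsto\lambda_n(A\cap(A+y))$ at the origin. This was done by Matheron
\cite{Mat75} for convex bodies and by Galerne \cite{Gal11} for measurable
sets of finite volume. Kiderlen and Rataj treated compact $Q$ under a
regularity condition on $\partial A$ in \cite{KR06}. In
\cite[Theorem~1.1]{KR18} they showed that finite perimeter is enough when
$Q$ is finite. The purpose of this note is to give a short proof of that
result. We write $t^+=\max\{t,0\}$.

\begin{theorem}[Kiderlen and Rataj]\label{thm:main}
For every set $A\subset\R^n$ of finite perimeter and every nonempty finite
set $Q\subset\R^n$,
\begin{equation}\label{eq:main1}
\lim_{r\to0+}\frac{\lambda_n((A\oplus rQ)\setminus A)}{r}
=\int_{S^{n-1}}h(Q,v)^+\,S^*_{n-1}(A;dv).
\end{equation}
When $\lambda_n(A)<\infty$, we also have
\begin{equation}\label{eq:main2}
\lim_{r\to0+}\frac{\lambda_n(A\oplus rQ)-\lambda_n(A)}{r}
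=\int_{S^{n-1}}h(Q,v)\,S^*_{n-1}(A;dv).
\end{equation}
\end{theorem}

The theorem can fail for countable compact $Q$ \cite[Example~4.3]{KR18}.
Under the additional hypothesis that \eqref{eq:main1} holds for the unit
ball, Chambolle, Lisini and Lussardi \cite{CLL14} proved it for convex
bodies with the origin in their interior, and this was carried over to
compact $Q$ in \cite{KR25} with the help of Theorem~\ref{thm:main}. For
$\Gamma$-limits of related functionals, see \cite{CGL10,CLL14}.

We prove a local form of Theorem~\ref{thm:main}, which leads directly to the
application in \cite[Theorem~1.2]{KR18}. It concerns a stationary random
measurable set with volume fraction $\overline p$, contact distribution
function $H_Q$, specific perimeter $\ova(Z)$ and oriented rose of directions
$\cR^*$. These notions are recalled in Section~\ref{s:appl}.

\begin{theorem}[Kiderlen and Rataj]\label{thm:contact}
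Let $Z$ be a stationary random measurable set in $\R^n$ and let
$Q\subset\R^n$ be nonempty and finite. If $\ova(Z)<\infty$, then
\begin{equation}\label{eq:contact}
(1-\overline p)H_Q'(0+)=\ova(Z)\int_{S^{n-1}}h(-Q,v)^+\,\cR^*(dv).
\end{equation}
If $\ova(Z)=\infty$ and $Q$ spans $\R^n$, the left hand side is infinite.
For isotropic $Z$ and any value of $\ova(Z)\in[0,\infty]$,
\begin{equation}\label{eq:iso}
(1-\overline p)H_Q'(0+)=\tfrac12\,b(\conv(Q\cup\{0\}))\,\ova(Z),
\end{equation}
where $b$ denotes mean width and $0\cdot\infty=0$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
\cite{KR18}. There the lower bound comes from mollification and Reshetnyak's
semicontinuity theorem. For the upper bound, a segment is attached to each
point of the reduced boundary, in the direction of a point $w\in Q$ that
maximizes $w\cdot\nu$. The main work is to show that these segments cover
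$(A\oplus rQ)\setminus A$ up to volume $o(r)$. It uses rectifiability, the
area and coarea formulas, and densities and tangents of planar sections of
the boundary.

We keep from \cite{KR18} the partition according to the maximizing point,
and replace the covering argument by the inequalities
\begin{equation}\label{eq:key}
a_w\le\max_{u\in Q}a_u\le a_w+\sum_{u\in Q}(a_u-a_w)^+,\qquad w\in Q,
\end{equation}
which hold for all real numbers $a_u$, $u\in Q$. For $a_u=\1_{A+ru}(x)$, the
error terms are the indicators of the sets $(A+ru)\setminus(A+rw)$. Each of
them involves only two translates of $A$, so \eqref{eq:GG} bounds it locally,
to first order, by $r((u-w)\cdot\nu)^+\mu$. This bound vanishes wherever $w$
is a maximizer, and a partition of unity lets $w$ vary from place to place.

The two-point bound is not new. It is a weighted form of estimates in
\cite[Proposition~11]{Gal11} and \cite[Lemma~4.4(i)]{KR18}, and we include
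its proof. Replacing a measurable choice by a continuous one is a familiar
device for sublinear functionals of measures, see \cite{GS64,Spe11}, and our
lower bound is the usual duality argument from that setting. What we add is
the observation that, by \eqref{eq:key}, the two-point bound in the
\emph{difference} directions $u-w$ already gives the sharp upper bound.

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:dq} contains the
two-point bound. Theorem~\ref{thm:main} is proved in Section~\ref{s:dv} and
Theorem~\ref{thm:contact} in Section~\ref{s:appl}.

\section{Preliminaries}\label{s:prelim}

Integrals without a domain are over $\R^n$. We say that
$f\in L^1_{\mathrm{loc}}(\R^n)$ has \emph{finite variation} if its
distributional derivative $Df$ is a finite $\R^n$-valued measure; $f$ itself
need not be integrable. Put $\mu=|Df|$. The polar decomposition
\cite[Corollary~1.29]{AFP00} gives $Df=-\nu\mu$ with a Borel map
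$\nu:\R^n\to S^{n-1}$, that is,
\begin{equation}\label{eq:parts}
\int f\,\nabla\phi\,dx=\int\phi\,\nu\,d\mu,\qquad\phi\in C_c^\infty(\R^n).
\end{equation}
For $f=\1_A$ this is \eqref{eq:GG}. Since $Q$ is always finite, changing $f$
on a Lebesgue null set affects none of the integrals below, and we take $f$
to be a real valued Borel function.

In \cite{KR18} the measure $S^*_{n-1}(A;\cdot)$ is written as in
\eqref{eq:SAM}, but with $\mu$ replaced by the restriction of the Hausdorff
measure $\cH^{n-1}$ to the set of points where $A$ has neither density $0$
nor density $1$. By the theorems of De Giorgi and Federer
\cite[Theorems~3.59 and~3.61]{AFP00}, this restriction equals $|D\1_A|$, so
the two definitions agree. We make no other use of these theorems.

\section{Difference quotients}\label{s:dq}

Let $f$ have finite variation, with $\mu$ and $\nu$ as in \eqref{eq:parts}.
For $u\in\R^n$ and $r>0$ put
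\[
g^r_u(x)=\frac{f(x-ru)-f(x)}{r}.
\]
We begin with the classical description of a difference quotient as an
average of translates of the derivative.

\begin{lemma}\label{lem:avg}
Let $u,w\in\R^n$, $r>0$ and $z_t=w+t(u-w)$. Then $g^r_u-g^r_w$ is
integrable, and every bounded Borel function $\phi$ satisfies
\begin{equation}\label{eq:avg}
\int\phi\,(g^r_u-g^r_w)\,dx
=\int_0^1\!\!\int\phi(x+rz_t)\,(u-w)\cdot\nu(x)\,\mu(dx)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R^n)$ the left hand side equals
\[
\int f(x)\,\frac{\phi(x+ru)-\phi(x+rw)}{r}\,dx
=\int_0^1\!\!\int f(x)\,(u-w)\cdot\nabla\phi(x+rz_t)\,dx\,dt,
\]
so \eqref{eq:avg} follows from \eqref{eq:parts}. The right hand side of
\eqref{eq:avg} is the integral of $\phi$ against a finite signed measure. As
Radon measures are determined by test functions, this measure has Lebesgue
density $g^r_u-g^r_w$. Both assertions follow.
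\end{proof}

In particular $g^r_u$ is integrable, since $g^r_0=0$.

\begin{corollary}\label{cor:two}
For $u,w\in\R^n$ and bounded continuous $\phi\ge0$,
\begin{align}
\lim_{r\to0+}\int\phi\,g^r_w\,dx&=\int\phi\;w\cdot\nu\,d\mu,\label{eq:lin}\\
\limsup_{r\to0+}\int\phi\,(g^r_u-g^r_w)^+\,dx
&\le\int\phi\,\big((u-w)\cdot\nu\big)^+\,d\mu.\label{eq:pos}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{eq:lin}, apply \eqref{eq:avg} to the pair $w,0$ and use dominated
convergence. Next, \eqref{eq:avg} with $\phi\1_{\{g^r_u>g^r_w\}}$ in place of
$\phi$ gives
\begin{equation}\label{eq:posr}
\int\phi\,(g^r_u-g^r_w)^+\,dx
\le\int_0^1\!\!\int\phi(x+rz_t)\,\big((u-w)\cdot\nu(x)\big)^+\,\mu(dx)\,dt,
\end{equation}
and dominated convergence yields \eqref{eq:pos}.
\end{proof}

\section{Dilation volumes}\label{s:dv}

Theorem~\ref{thm:main} needs only the case $\psi=1$ of the next statement.
The weight will be used in Section~\ref{s:appl}.

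\begin{proposition}\label{prop:max}
Let $f$ have finite variation, let $Q\subset\R^n$ be nonempty and finite,
and let $\psi:\R^n\to[0,1]$ be continuous. Then
\[
\lim_{r\to0+}\int\psi\,\max_{u\in Q}g^r_u\,dx=\int\psi\,h(Q,\nu)\,d\mu.
\]
\end{proposition}

\begin{proof}
Denote the integral on the left by $I_r$. Split $\R^n$ into disjoint Borel
sets $E_w$, $w\in Q$, such that $w\cdot\nu=h(Q,\nu)$ on $E_w$. Given
$\ep>0$, the inner regularity of $\mu$ provides compact sets
$K_w\subset E_w$ whose union $K$ satisfies $\mu(\R^n\setminus K)<\ep$. As
these compact sets are disjoint, there are continuous functions
$\phi_w\ge0$ with
\[
\sum_{w\in Q}\phi_w=1\ \text{ on }\R^n,\qquad \phi_w=1\ \text{ on }K_w.
\]
(For all $w$ but one take $\phi_w=(1-\dist(\cdot,K_w)/\delta)^+$ with a small
$\delta>0$ and $\dist(\cdot,\emptyset)=\infty$, and let the last function
complete the sum to $1$.)

By \eqref{eq:key}, for each $w\in Q$,
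\[
g^r_w\le\max_{u\in Q}g^r_u\le g^r_w+\sum_{u\in Q}(g^r_u-g^r_w)^+.
\]
Multiply by $\psi\phi_w$, sum over $w$ and integrate.
Corollary~\ref{cor:two} then gives
\begin{equation}\label{eq:sandwich}
\int\psi\,\ell\,d\mu\le\liminf_{r\to0+}I_r\le\limsup_{r\to0+}I_r
\le\int\psi\,(\ell+e)\,d\mu,
\end{equation}
where
\[
\ell=\sum_{w\in Q}\phi_w\,w\cdot\nu,\qquad
e=\sum_{u,w\in Q}\phi_w\,\big((u-w)\cdot\nu\big)^+.
\]
On $K_w$ the only nonzero weight is $\phi_w=1$, and $w$ maximizes
$u\cdot\nu$ over $u\in Q$. Hence $\ell=h(Q,\nu)$ and $e=0$ on $K$.
Everywhere, $0\le h(Q,\nu)-\ell\le\diam Q$ and $0\le e\le(\#Q)\diam Q$.
Both ends of \eqref{eq:sandwich} therefore differ from
$\int\psi\,h(Q,\nu)\,d\mu$ by at most $\ep\,(\#Q)\diam Q$. Let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $f=\1_A$ we have $\max_{u\in Q}g^r_u=(\1_{A\oplus rQ}-\1_A)/r$. Thus
Proposition~\ref{prop:max} with $\psi=1$ and \eqref{eq:SAM} give
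\[
\lim_{r\to0+}\frac1r\int(\1_{A\oplus rQ}-\1_A)\,dx
=\int_{S^{n-1}}h(Q,v)\,S^*_{n-1}(A;dv),
\]
whatever the volume of $A$. If the volume is finite, this is
\eqref{eq:main2}. The same formula for $Q\cup\{0\}$ is \eqref{eq:main1},
because $\1_{A\oplus r(Q\cup\{0\})}-\1_A=\1_{(A\oplus rQ)\setminus A}$ and
$h(Q\cup\{0\},\cdot)=h(Q,\cdot)^+$.
\end{proof}

\section{An application: Contact distribution functions}\label{s:appl}

We use the framework of \cite{GL15,Rat15} and \cite[Section~5]{KR18}. A
\emph{random measurable set} $Z$ is a random element of the space of
measurable subsets of $\R^n$ modulo null sets, with the
$L^1_{\mathrm{loc}}$ topology. Assume that $Z$ is stationary. Its volume
fraction is $\overline p=\bbE\lambda_n(Z\cap[0,1]^n)$. For finite $Q$ and
$r\ge0$, stationarity gives a number $F_Q(r)\in[0,1]$ such that
\begin{equation}\label{eq:F}
\bbE\lambda_n\big(B\cap((Z\oplus(-rQ))\setminus Z)\big)=F_Q(r)\lambda_n(B)
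\end{equation}
for all Borel sets $B$. The contact distribution function is
$H_Q=F_Q/(1-\overline p)$ if $\overline p<1$. For a random closed set this
is $\Pr(Z\cap rQ\ne\emptyset\mid0\notin Z)$. If $\overline p=1$, then
$F_Q=0$ and one sets $H_Q=1$. In either case, the quantity to be found is
\[
(1-\overline p)H_Q'(0+)=\lim_{r\to0+}F_Q(r)/r.
\]

The perimeter $P(Z,U)$ in an open set $U$ is the supremum of
$\int_Z\Div\varphi\,dx$ over all $\varphi\in C_c^\infty(U,\R^n)$ with
$|\varphi|\le1$. If $\bbE P(Z,U)=\infty$ for some open ball $U$, then
$\ova(Z)=\infty$. Otherwise $D\1_Z=-\nu_Z\mu_Z$ is almost surely a locally
finite measure, where $\mu_Z=|D\1_Z|$ and $\mu_Z(U)=P(Z,U)$. The number
$\ova(Z)<\infty$ and the probability measure $\cR^*$ on $S^{n-1}$ are then
defined by
\begin{equation}\label{eq:rose}
\bbE\int\psi\,k(\nu_Z)\,d\mu_Z
=\ova(Z)\int\psi\,dx\int_{S^{n-1}}k\,d\cR^*
\end{equation}
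for Borel functions $\psi,k\ge0$. The choice of $\cR^*$ is irrelevant when
$\ova(Z)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Suppose first that $\ova(Z)<\infty$. Fix a continuous $\psi:\R^n\to[0,1]$
with compact support and integral $1$, an open ball
$U\supset\supp\psi\oplus\conv(Q\cup\{0\})$, and $\chi\in C_c^\infty(\R^n)$
with $\chi=1$ on $U$. Almost surely $f=\chi\1_Z$ has finite variation, and
$Df=D\1_Z$ on $U$. With the difference quotients of this $f$, put
\[
X_r=\int\psi\max_{u\in(-Q)\cup\{0\}}g^r_u\,dx,\qquad 0<r\le1.
\]
By \eqref{eq:F}, $\bbE X_r=F_Q(r)/r$. Proposition~\ref{prop:max} shows that
$X_r\to\int\psi\,h(-Q,\nu_Z)^+\,d\mu_Z$ almost surely, and \eqref{eq:posr}
with $w=0$ gives the integrable bound
\[
0\le X_r\le\sum_{u\in-Q}\int\psi\,(g^r_u)^+\,dx\le P(Z,U)\sum_{u\in Q}|u|.
\]
Dominated convergence and \eqref{eq:rose} prove \eqref{eq:contact}. If $Z$
is isotropic and $\ova(Z)>0$, then $\cR^*$ is uniform. (For $n=1$ this
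follows from stationarity, as $\bbE\int_Z\phi'\,dx=0$ for all test functions
$\phi$, so that $\cR^*$ has mean zero.) The spherical average of a support
function is half the mean width, so \eqref{eq:iso} holds whenever
$\ova(Z)<\infty$.

Now let $\ova(Z)=\infty$. Since \eqref{eq:iso} is trivial for $Q=\{0\}$, it
remains to show that $F_Q(r)/r\to\infty$ if $Q$ spans $\R^n$, or if $Z$ is
isotropic and $Q\ne\{0\}$. In both cases there is a basis $u_1,\dots,u_n$ of
$\R^n$ with $F_{\{u_i\}}\le F_Q$ for all $i$. In the first case choose it in
$Q$, and in the second among the rotations of a nonzero point of $Q$.

Suppose that $F_Q(r_j)\le c\,r_j$ for some $c<\infty$ and some sequence
$r_j\to0+$. Let $U$ be any open ball, and let $g^r_u$ now denote the
difference quotients of $\1_Z$. By stationarity $\bbE\int_Ug^r_u\,dx=0$, so
\[
\bbE\int_U|g^{r_j}_{-u_i}|\,dx=2\,\bbE\int_U(g^{r_j}_{-u_i})^+\,dx
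=2\lambda_n(U)\frac{F_{\{u_i\}}(r_j)}{r_j}\le2c\lambda_n(U).
\]
By Fatou's lemma, $Y_i=\liminf_j\int_U|g^{r_j}_{-u_i}|\,dx$ has finite mean.
For $\phi\in C_c^\infty(U)$, moving the difference quotient onto $\phi$ gives
\[
\Big|\int_Zu_i\cdot\nabla\phi\,dx\Big|
=\lim_{j\to\infty}\Big|\int\phi\,g^{r_j}_{-u_i}\,dx\Big|
\le Y_i\,\|\phi\|_\infty.
\]
Expanding vector fields in the basis $u_1,\dots,u_n$, we obtain
$P(Z,U)\le C\sum_iY_i$, with $C$ depending only on the basis. Thus
$\bbE P(Z,U)<\infty$ for every open ball $U$, which contradicts
$\ova(Z)=\infty$.
\end{proof}

\end{document}
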